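\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\hatot}{\,\widehat{\otimes}\,}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\allowdisplaybreaks

\begin{document}

\title[Affinization and the Koszul dual of Novikov bialgebras]{Lie bialgebras via affinization over cyclic operads\\ and the Koszul dual of Novikov bialgebras}
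\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Bai and Guo proved that the tensor product of a Novikov bialgebra and a quadratic graded right Novikov algebra $B$ is a completed Lie bialgebra, with a converse when $B$ is the algebra of Laurent polynomials. We extend their theorem to every cyclic or anticyclic binary quadratic operad and determine exactly for which $B$ the converse holds. In the Novikov case it holds whenever $[B,B]\diamond[B,B]\neq0$, and the smallest $B$ for which it holds has dimension three. We then compute, in all arities and genera, the properad of operations on finite-dimensional quadratic right Novikov algebras. It is quadratic and vanishes in genus at least two. Consequently the Koszul duality suggested by these authors is true for dioperads, while for properads it is false as stated and becomes true for involutive Novikov bialgebras.
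\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the affinization theorem of Hong, Bai and Guo~\cite{HBG} to all cyclic and anticyclic binary quadratic operads, finds the exact range of its converse, and settles the Koszul duality that they proposed as its explanation. The ground field $\bfk$ has characteristic zero.

\subsection{Lie bialgebras by affinization}

\subsubsection{Novikov bialgebras}
A right Novikov algebra is a vector space $B$ with a product satisfying
\[
(a\diamond b)\diamond c-a\diamond(b\diamond c)=(a\diamond c)\diamond b-a\diamond(c\diamond b),\qquad a\diamond(b\diamond c)=b\diamond(a\diamond c),
\]
and a Novikov algebra is the opposite of one. The algebra $B$ is quadratic if it carries a nondegenerate symmetric form with
\begin{equation}\label{eq:inv}
(a\diamond b,c)=-(a,b\diamond c+c\diamond b).
\end{equation}
The basic example is $\bfk[t,t^{-1}]$ with $a\diamond b=a'b$ and the residue form. Transposing $\diamond$ gives a coproduct $\Delta_B$, with values in a completed tensor square in the graded case. The following theorem is the bialgebra form of a construction of Balinsky and Novikov~\cite{BN}. Here $\tau$ is the flip, and $\bullet$ pairs off the tensor factors from $A$ with those from $B$.

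\begin{thm}[{\cite[Theorem 2.23]{HBG}}]\label{thm:hbg}
If $(A,\circ,\Delta_A)$ is a finite-dimensional Novikov bialgebra and $B$ is a quadratic $\ZZ$-graded right Novikov algebra, then
\begin{equation}\label{eq:hbg}
\begin{aligned}
{}[a_1\ot b_1,a_2\ot b_2]&=a_1\circ a_2\ot b_1\diamond b_2-a_2\circ a_1\ot b_2\diamond b_1,\\
\delta(a\ot b)&=(\id-\tau)\big(\Delta_A(a)\bullet\Delta_B(b)\big)
\end{aligned}
\end{equation}
make $A\ot B$ a completed Lie bialgebra. For $B=\bfk[t,t^{-1}]$, this property characterizes Novikov bialgebras.
\end{thm}

In~\cite[Remark 2.24]{HBG} it is suggested that Novikov bialgebras and quadratic right Novikov algebras are Koszul dual as dioperads~\cite{Ga} or properads~\cite{Va}, and that Theorem~\ref{thm:hbg} is a case of a general construction.

\subsubsection{Later developments}
Analogues of Theorem~\ref{thm:hbg} have been proved one pair of operads at a time: for perm and pre-Lie algebras~\cite{LZB}, for Leibniz and Zinbiel algebras~\cite{HL}, and for diassociative and dendriform algebras~\cite{HLLZ}. The converses in~\cite{LZB,HL} again concern specially chosen algebras $B$.

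On the operadic side, Ward~\cite[Section 9]{Wa} generalized the correspondence between Manin triples and Lie bialgebras to cyclic operads. Khoroshkin~\cite{Kh} studied the dioperads obtained by marking the legs of a cyclic operad as inputs and outputs, and found quadratic presentations under a Gr\"obner basis hypothesis. Bai, Dotsenko, Liu and Wang~\cite{BDLW} proved that the Novikov operad is cyclic. They also outlined a general result producing a quadratic Lie algebra from quadratic algebras over two dual operads.

\subsection{Affinization and Koszul duality}

\subsubsection{The general construction and its converse}
Let $\calp$ be a cyclic or anticyclic binary quadratic operad and $B$ a quadratic graded $\calp^!$-algebra. Theorem~\ref{thm:main} identifies all $A$, of any dimension, for which $A\ot B$ is a completed Lie bialgebra. They include the $\calp$-bialgebras, and there are no others if and only if $B$ satisfies no identities of degree three beyond those of $\calp^!$. There is also a version for arbitrary binary quadratic dioperads, with no bilinear form (Corollary~\ref{cor:diop}). The proofs combine two classical tools: the canonical element behind the Ginzburg--Kapranov bracket~\cite{GK}, and Manin triples, used in the manner of~\cite[Section 3.2]{HBG}.

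\subsubsection{The converse for Novikov bialgebras}
Write $[a,b]=a\diamond b-b\diamond a$. We show in Theorem~\ref{thm:conv} that the converse in Theorem~\ref{thm:hbg} holds for $B$ if and only if none of
\begin{equation}\label{eq:three}
([a,b],[c,d]),\qquad ([a,b],c\diamond c),\qquad (a\diamond a,a\diamond a)
\end{equation}
vanishes identically on $B$. This is so whenever $[B,B]\diamond[B,B]\ne0$. The Laurent polynomials can also be replaced by an algebra of dimension three, but by none of smaller dimension.

\subsubsection{The Koszul dual}
Operations built from $\diamond$ and $\Delta_B$ are represented by connected directed graphs. Our main result, Theorem~\ref{thm:prop}, determines all identities among them that hold in every finite-dimensional quadratic right Novikov algebra. Fix $m\geq1$ inputs and $n\geq1$ outputs, and put $N=m+n$. The operations of genus $0$, of genus $1$, and of genus at least $2$ form spaces of dimensions
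\[
\binom{2N-4}{N-2},\qquad \lfloor N/2\rfloor+1,\qquad 0,
\]
and all identities follow from the quadratic ones of genus zero. The resulting properad is Koszul dual to that of \emph{involutive} Novikov bialgebras, as the Frobenius properad is to that of involutive Lie bialgebras~\cite{CMW}. Its genus zero part is Koszul dual to the dioperad of all Novikov bialgebras.

Throughout, Koszul dual means quadratic dual. We make no claim of Koszulness, which already fails for the Novikov operad~\cite{Dz}.

\subsection{Outline of the paper}
Section~\ref{sec:gen} gives the general construction and its converse. Section~\ref{sec:conv} makes the converse explicit for Novikov bialgebras. Section~\ref{sec:prop} computes the properad of quadratic right Novikov algebras and derives the duality statements.

\section{Lie bialgebras on tensor products by Koszul duality}\label{sec:gen}

Section~\ref{ss:diop} decides when a tensor product is a Lie bialgebra in terms of the quadratic relations of its factors. Section~\ref{ss:cyc} treats the case where the coproducts of one factor come from a bilinear form.

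\subsection{Binary quadratic dioperads}\label{ss:diop}
Let $E$ and $F$ be finite-dimensional $S_2$-modules.

\begin{defi}
An {\bf $(E,F)$-algebra} is a vector space $A$ with equivariant linear maps $E\to\Hom(A\ot A,A)$ and $F\to\Hom(A,A\ot A)$. In a {\bf completed $(E,F)$-algebra}, $A$ is $\ZZ$-graded and the coproducts take values in $A\hatot A=\prod_{i,j}A_i\ot A_j$. The products are required to be homogeneous of one fixed degree, and likewise the coproducts. When $F=0$ we speak of an {\bf $E$-algebra}.
\end{defi}

Let $W_{mn}=W_{mn}(E,F)$ be the space of formal composites of two generators along one edge, with $m$ numbered inputs and $n$ numbered outputs. The types $(m,n)=(3,1),(2,2),(1,3)$ have $3$, $5$ and $3$ underlying directed trees respectively. These composites also act on completed algebras, because the degrees at the legs determine the degree on the edge. Put $W=W_{31}\oplus W_{22}\oplus W_{13}$.

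A {\bf relation space} is a sum $R=\bigoplus R_{mn}$ of $S_m\times S_n$-submodules $R_{mn}\subset W_{mn}$. An example is the space $\Rel(A)=\bigoplus\Rel_{mn}(A)$ of elements acting as zero on $A$. The algebras over the binary quadratic dioperad $\cald(E,F,R)$ are the $A$ with $R\subset\Rel(A)$.

\begin{lem}\label{lem:real}
Every relation space is $\Rel(A)$ for some finite-dimensional $(E,F)$-algebra $A$.
\end{lem}

\begin{proof}
Let $\varphi$ be a linear form on $W_{mn}$. For each tree $T$ of this type, write $\varphi(T(\alpha,\beta))=\sum_s\lambda_{T,s}(\alpha)\lambda'_{T,s}(\beta)$, where $\alpha,\beta$ label the two vertices. Let $A_\varphi$ have one basis vector for each of the four legs, and further basis vectors $z_{T,s}$. Placing $z_{T,s}$ on the edge of $T$ surrounds each vertex with three distinct basis vectors. Declare the corresponding structure constants to be $\lambda_{T,s}$ and $\lambda'_{T,s}$, extend by $S_2$-equivariance, and set all others to zero.

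Only the $z_{T,s}$ occur both as an input and as an output of nonzero structure constants. Hence the other two types act as zero, and the only possibly nonzero matrix coefficients of $w\in W_{mn}$ are the $\varphi(\sigma w)$ with $\sigma\in S_m\times S_n$. Now take the direct sum of the $A_\varphi$, with $\varphi$ running through bases of the annihilators of the three given submodules.
\end{proof}

A {\bf completed Lie bialgebra} has a skewsymmetric bracket and a skewsymmetric completed cobracket $\delta$ satisfying the Jacobi identity, the co-Jacobi identity and
\begin{equation}\label{eq:coc}
\delta([x,y])-x\cdot\delta(y)+y\cdot\delta(x)=0,
\end{equation}
where $x$ acts by $\ad_x\ot\id+\id\ot\ad_x$. Each of these axioms has the form $\sum_T\epsilon_TT=0$, where $\epsilon_T=\pm1$ and every tree of the relevant type occurs once. We order the half-edges at the vertices of $T$ as they are written in the axiom.

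Put $E^\vee=E^*\ot\sgn$ and $F^\vee=F^*\ot\sgn$. Pair $W(E,F)$ with $W(E^\vee,F^\vee)$ by making distinct trees orthogonal and assigning to $T(\alpha,\beta)$ and $T(\alpha',\beta')$ the value $\epsilon_T\alpha'(\alpha)\beta'(\beta)$. The {\bf Koszul dual} of $\cald=\cald(E,F,R)$ is $\cald^!=\cald(E^\vee,F^\vee,R^\perp)$; see~\cite{Ga}. With these signs, the dual of the dioperad of Lie bialgebras is that of commutative Frobenius algebras without unit or counit.

Let $A$ be an $(E,F)$-algebra and $B$ a completed $(E^\vee,F^\vee)$-algebra. Choose dual bases $\alpha_i,\alpha^i$ of $E,E^\vee$ and $\beta_j,\beta^j$ of $F,F^\vee$. We always grade $A\ot B$ by $B$ and give it the skewsymmetric operations
\begin{equation}\label{eq:can}
[\cdot,\cdot]=\sum_i\alpha_i\bullet\alpha^i,\qquad\delta=\sum_j\beta_j\bullet\beta^j.
\end{equation}

\begin{pro}\label{pro:crit}
The Lie bialgebra axiom of type $(m,n)$ holds on $A\ot B$ if and only if $\Rel_{mn}(B)^\perp\subset\Rel_{mn}(A)$.
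\end{pro}

\begin{proof}
Substituting~\eqref{eq:can} into the axiom gives $\sum_kw_k\bullet w^k$, where $w_k$ and $w^k$ are dual bases of $W_{mn}(E,F)$ and $W_{mn}(E^\vee,F^\vee)$. This operation vanishes if and only if $\sum_k\varphi(w^k)w_k$ vanishes on $A$ for every matrix coefficient $\varphi$ of $B$. These elements span $\Rel_{mn}(B)^\perp$.
\end{proof}

Combining this with Lemma~\ref{lem:real} gives the following.

\begin{cor}\label{cor:diop}
Let $\cald=\cald(E,F,R)$ and let $B$ be a completed $(E^\vee,F^\vee)$-algebra.
\begin{enumerate}
\item $A\ot B$ is a completed Lie bialgebra for every $\cald$-algebra $A$ if and only if $B$ is a completed $\cald^!$-algebra.
\item The $\cald$-algebras are exactly the $A$ for which $A\ot B$ is a completed Lie bialgebra if and only if $\Rel(B)=R^\perp$.
\end{enumerate}
Both statements remain true when $A$ is restricted to be finite-dimensional.
\end{cor}

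\subsection{Bialgebras over cyclic and anticyclic operads}\label{ss:cyc}
Fix $\varepsilon=\pm1$ and an extension of the action on $E$ to $S_3$. A form on an $E$-algebra with $(a,b)=\varepsilon(b,a)$ is {\bf invariant} if the map $\alpha\mapsto(\alpha(a_1,a_2),a_3)$ from $E$ to trilinear forms is $S_3$-equivariant.

Pairing the output with a fourth argument identifies $W_{31}$ with the space of formal expressions $(\alpha(a_i,a_j),\beta(a_k,a_l))$, in which exchanging the two halves multiplies by $\varepsilon$. Thus $S_4$ acts on $W_{31}$. The operad $\calp=\calp(E,R)$ with generators $E$ and relations $R\subset W_{31}$ is {\bf cyclic} ($\varepsilon=1$) or {\bf anticyclic} ($\varepsilon=-1$) if $R$ is $S_4$-stable; compare~\cite{GeK,BDLW}.

Give $E^\vee=E^*\ot\sgn$ its natural $S_3$-action and the same $\varepsilon$. Then $\sum_i\alpha_i\ot\alpha^i$ is alternating under $S_3$. Since $\varepsilon^2=1$, the formal expression
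\begin{equation}\label{eq:J}
J(x,y,z,w)=([x,y],[z,w])+([y,z],[x,w])+([z,x],[y,w])
\end{equation}
is alternating under $S_4$. It is the canonical element of the pairing in type $(3,1)$. So orthogonal complements of $S_4$-submodules are $S_4$-submodules, and $\calp^!=\calp(E^\vee,R^\perp)$ is cyclic or anticyclic along with $\calp$.

If $A$ is an $(E,E)$-algebra, its coproducts make $A^*$ an $E$-algebra. Give $A\oplus A^*$ the form with isotropic summands and $(a,f)=f(a)=\varepsilon(f,a)$. There is a unique $E$-algebra structure on $A\oplus A^*$ for which both summands are subalgebras and the form is invariant. Indeed, equivariance determines the trilinear forms. They are represented by products even if $\dim A=\infty$, since the coproducts take values in $A\ot A$. We call this algebra the {\bf double} of $A$.

\begin{defi}
A {\bf $\calp$-bialgebra} is an $(E,E)$-algebra whose double is a $\calp$-algebra. A {\bf quadratic $\ZZ$-graded $E^\vee$-algebra} is a graded $E^\vee$-algebra $B=\bigoplus B_i$, with $\dim B_i<\infty$, together with a nondegenerate invariant form that pairs $B_i$ only with $B_{d-i}$ for some fixed $d$. We regard it as a completed $(E^\vee,E^\vee)$-algebra by
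\[
(\Delta_\alpha(a),b\ot c)=(a,\alpha(b,c)),\qquad\alpha\in E^\vee.
\]
\end{defi}

A $\calp$-algebra $A$ with zero coproducts is a $\calp$-bialgebra; we denote its double by $T^*A$. To see this, view a relation as a quadrilinear form on $T^*A$. It vanishes unless exactly one argument is in $A^*$, and by $S_4$-stability that argument can be taken to be the last.

\begin{thm}\label{thm:main}
Let $\calp=\calp(E,R)$ be cyclic or anticyclic and let $B$ be a quadratic $\ZZ$-graded $\calp^!$-algebra. Put $\calp_B=\calp(E,\Rel_{31}(B)^\perp)$.
\begin{enumerate}
\item For any $(E,E)$-algebra $A$, the tensor product $A\ot B$ is a completed Lie bialgebra if and only if $A$ is a $\calp_B$-bialgebra. In particular, it is one for every $\calp$-bialgebra $A$.
\item This property characterizes $\calp$-bialgebras if and only if $\Rel_{31}(B)=R^\perp$.
\item There is a finite-dimensional $B$ with $\Rel_{31}(B)=R^\perp$.
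\end{enumerate}
\end{thm}

\begin{proof}
(a) The space $\Rel_{31}(B)$ is $S_4$-stable because the form is nondegenerate, so $\calp_B$-bialgebras are defined. Give $\mathfrak g=(A\oplus A^*)\ot B$ the bracket~\eqref{eq:can} and the product form, which is symmetric, nondegenerate and invariant. By Proposition~\ref{pro:crit} in type $(3,1)$, $A$ is a $\calp_B$-bialgebra if and only if the alternating form $J$ vanishes on $\mathfrak g$.

The subalgebras $L=A\ot B$ and $L'=A^*\ot B$ are isotropic. For $x\in L$ and $\xi,\eta\in L'$ we have $(\delta(x),\xi\ot\eta)=(x,[\xi,\eta])$. The tensor powers of $L'$ separate the points of the completed tensor powers of $L$. Thus $J$ vanishes on $L^4$ and on $(L')^4$, and its vanishing on $L^3\times L'$ and on $L\times(L')^3$ amounts to the Jacobi and co-Jacobi identities.

For $x,y\in L$, split $[y,\xi]$ and $[x,\eta]$ into their components in $L$ and $L'$. Invariance gives
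\[
([y,\xi],[x,\eta])=\big((\ad_y\ot\id)\delta(x)-(\id\ot\ad_x)\delta(y),\ \xi\ot\eta\big).
\]
Using this and the same formula with $x,y$ exchanged, we get
\[
J(x,y,\xi,\eta)=\big(\delta([x,y])-x\cdot\delta(y)+y\cdot\delta(x),\ \xi\ot\eta\big).
\]
So the remaining component of $J$ is~\eqref{eq:coc}. The last assertion follows from $\Rel_{31}(B)^\perp\subset R$.

(b) If $\Rel_{31}(B)=R^\perp$, then $\calp_B=\calp$. Otherwise, Lemma~\ref{lem:real} gives a finite-dimensional $\calp_B$-algebra that is not a $\calp$-algebra. With zero coproducts it is a counterexample.

(c) Choose a finite-dimensional $E^\vee$-algebra $C$ with $\Rel_{31}(C)=R^\perp$, and take $B=T^*C$ in degree zero.
\end{proof}

\begin{cor}\label{cor:dual}
Let $Q$ be the intersection of the spaces $\Rel(B)$ over all quadratic $\ZZ$-graded $\calp^!$-algebras $B$. Then the $\calp$-bialgebras are the algebras over $\cald(E,E,Q^\perp)$.
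\end{cor}

\begin{proof}
Take $\widetilde B$ as in Theorem~\ref{thm:main}(c). By Proposition~\ref{pro:crit}, the $\calp$-bialgebras are the algebras over $\cald(E,E,\Rel(\widetilde B)^\perp)$. Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:diop}(a) then give $\Rel(\widetilde B)\subset\Rel(B)$ for every $B$. Hence $Q=\Rel(\widetilde B)$.
\end{proof}

The pairs of operads treated in~\cite{LZB,HL,HLLZ} are anticyclic~\cite{Ch}, so Theorem~\ref{thm:main} applies to each of them.

\section{Characterizations of Novikov bialgebras by tensor products}\label{sec:conv}

Section~\ref{ss:symb} encodes the tree operations of quadratic right Novikov algebras by polynomials. Section~\ref{ss:conv} uses them to find all $B$ for which the converse in Theorem~\ref{thm:hbg} holds.

\subsection{Symbols of trees}\label{ss:symb}
Let $H_N$ be the part of degree $N-2$ of $\bfk[x_1,\dots,x_N]/(x_1+\dots+x_N)$. It has dimension $\binom{2N-4}{N-2}$. Condition~\eqref{eq:inv} is invariance for the $S_3$-module $H_3$, with $(a_1\diamond a_2,a_3)$ corresponding to $x_1$.

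Consider an undirected trivalent tree with $N$ numbered legs. Label each vertex by an element of $H_3$, written in variables attached to its three half-edges. Replace the variable of each half-edge by the sum of the $x_i$ over the legs reached through it, and multiply the labels. The result in $H_N$ is the {\bf symbol} of the tree. For example, $(a_1\diamond a_2,a_3\diamond a_4)$ has symbol $x_1x_3$.

We use the theorem of Dzhumadil'daev and L\"ofwall~\cite{DL}: under $a\diamond b=a'b$, the multilinear part of the free right Novikov algebra on $k$ generators is isomorphic to the space of multilinear differential polynomials in $k$ letters with $k-1$ derivatives in total. Root a tree at leg $N$ and read $x_i$ as differentiation of the $i$th letter. The theorem then takes the following form, which is also the source of the cyclic structure in~\cite{BDLW}.

\begin{lem}\label{lem:symb}
The symbol induces an $S_N$-equivariant isomorphism from the span of labelled trees, modulo the right Novikov identities, onto $H_N$.
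\end{lem}

In particular the right Novikov operad is cyclic, and each $p\in H_N$ defines an $N$-linear form on every quadratic right Novikov algebra. Let $C_N$ be the free right Novikov algebra on $N-1$ generators modulo products of $N$ elements. If $p\ne0$, then its form is nonzero on $T^*C_N$.

For Novikov algebras, the invariance condition of~\cite[Definition 3.7]{HBG} makes $(a_1\circ a_2,a_3)$ correspond to $x_2$. The element $x_2\ot x_1-x_1\ot x_2$ is alternating under $S_3$. It identifies $H_3^\vee$ with $H_3$ and turns~\eqref{eq:can} into~\eqref{eq:hbg}, and the two operads are Koszul dual~\cite{Dz}. By~\cite[Corollary 3.13]{HBG}, the finite-dimensional Novikov bialgebras defined there are exactly those whose double is a Novikov algebra. Both classes are given by relation spaces, so by Lemma~\ref{lem:real} they agree in every dimension. Thus Theorem~\ref{thm:main} applies to them.

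\subsection{The range of the converse}\label{ss:conv}

\begin{defi}
A quadratic $\ZZ$-graded right Novikov algebra $B$ {\bf detects Novikov bialgebras} if every triple $(A,\circ,\Delta_A)$ for which~\eqref{eq:hbg} is a completed Lie bialgebra is a Novikov bialgebra.
\end{defi}

\begin{ex}\label{ex:three}
Let $B$ have basis $e_0,e_1,e_2$, all placed in degree zero, with
\[
e_k\diamond e_l=\big(1-\tfrac{3k}{2}\big)e_{k+l},\qquad(e_k,e_l)=\delta_{k+l,2},
\]
where $e_k=0$ for $k\ge3$. This is a quotient of the span of the $t^{1-3k/2}$, $k\geq0$, under $a\diamond b=a'b$, so it is a right Novikov algebra. Condition~\eqref{eq:inv} holds because $3-\frac32(k+l+m)=0$ when $k+l+m=2$. With $a=e_0+e_2$ we have
\[
([e_0,e_1],[e_0,e_1])=\tfrac94,\qquad([e_0,e_2],e_0\diamond e_0)=3,\qquad(a\diamond a,a\diamond a)=-2.
\]
\end{ex}

\begin{thm}\label{thm:conv}
Let $B$ be a quadratic $\ZZ$-graded right Novikov algebra.
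\begin{enumerate}
\item $B$ detects Novikov bialgebras if and only if none of the expressions~\eqref{eq:three} vanishes identically on $B$.
\item If $[B,B]\diamond[B,B]\neq0$, then $B$ detects Novikov bialgebras.
\item The least dimension of an algebra that detects Novikov bialgebras is three.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm:main}(b), $B$ detects Novikov bialgebras if and only if the $S_4$-submodule of $H_4$ vanishing on $B$ is zero. Up to nonzero scalars, the polarizations of~\eqref{eq:three} have symbols
\[
(x_1-x_2)(x_3-x_4),\qquad x_1^2-x_2^2,\qquad x_1^2+x_2^2+x_3^2+x_4^2.
\]
They generate irreducible submodules of dimensions $2$, $3$ and $1$. These are pairwise nonisomorphic and $\dim H_4=6$, so every nonzero submodule contains one of them.

(b) We show that the vanishing of any of the three expressions forces $u\diamond v=0$ for all $u,v\in[B,B]$. By~\eqref{eq:inv},
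\[
(u,[c,d])=(u\diamond c+2c\diamond u,d),\qquad(u,c\diamond d+d\diamond c)=-(u\diamond c,d).
\]
If the first expression vanishes, then $u\diamond v=-2v\diamond u=4u\diamond v$. If the second vanishes, then $u\diamond B=0$.

If the third vanishes, substitute $a_i\diamond a_j$ for one argument of its polarization. Then $x_i\sum_{k=1}^5x_k^2+2x_i^2x_j\in H_5$ vanishes on $B$ for all $i\ne j$. So the form $x_i^2x_j$ does not depend on $j\ne i$. Therefore $(x_1^2-x_2^2)(x_3-x_4)$ vanishes on $B$, and this is the symbol of $([a_1,a_2]\diamond[a_3,a_4],a_5)$.

(c) Example~\ref{ex:three} detects Novikov bialgebras by (a). Suppose that $\dim B\le2$ and the first expression is nonzero. Then $\dim B=2$ and $[B,B]=\bfk u$ with $(u,u)\ne0$. The identity $2c\diamond[a,b]=[c\diamond a,b]-[c\diamond b,a]$, checked on differential polynomials, shows that $u\diamond u\in\bfk u$. Since~\eqref{eq:inv} gives $3(u\diamond u,u)=0$, we have $u\diamond u=0$. For $v\notin\bfk u$ it follows that $([u,v],u)=3(u\diamond u,v)=0$. But $[u,v]$ is a nonzero multiple of $u$, a contradiction.
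\end{proof}

The Laurent polynomials satisfy the hypothesis of (b), so we recover the converse in Theorem~\ref{thm:hbg}. By (c), the converse fails for the two-dimensional algebra of~\cite[Example 2.18]{HBG}.

\section{The properad of quadratic right Novikov algebras}\label{sec:prop}

We state the main theorem, prove it genus by genus in Sections~\ref{ss:g0}--\ref{ss:g2}, and derive the Koszul duality in Section~\ref{ss:kos}.

By a graph we mean a connected directed trivalent graph without directed cycles, with numbered input and output legs, in which each vertex has an incoming and an outgoing half-edge. Its genus is its first Betti number. Graphs with vertices labelled by $H_3$ span the free properad on a product $\mu$ and a coproduct $\Delta$. Here $\mu$ is labelled by the variable of its first input and $\Delta$ by that of its first output. The symbol of a directed tree is the symbol of the underlying undirected tree.

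\begin{defi}
Let $\calf$ be the quotient of this free properad by the elements of $W$ with zero symbol. Let $\calf_g(m,n)$ be its part of genus $g$ with $m$ inputs and $n$ outputs.
\end{defi}

On a finite-dimensional quadratic right Novikov algebra, use the form to view operations as multilinear forms. A graph then acts by contracting the trilinear forms at its vertices along the edges, and the result does not depend on the directions. By Section~\ref{ss:symb}, every such algebra is an $\calf$-algebra, and the defining relations of $\calf$ are the space $Q$ of Corollary~\ref{cor:dual}.

\begin{thm}\label{thm:prop}
For $m,n\ge1$ and $N=m+n$,
\[
\dim\calf_g(m,n)=\begin{cases}\binom{2N-4}{N-2},&g=0,\\ \lfloor N/2\rfloor+1,&g=1,\\ 0,&g\ge2.\end{cases}
\]
Every nonzero element of $\calf(m,n)$ acts nontrivially on some finite-dimensional quadratic right Novikov algebra.
\end{thm}

\subsection{Genus zero}\label{ss:g0}
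We show that $\calf_0$ is the dioperad obtained from the cyclic right Novikov operad by marking legs, as in~\cite{Wa,Kh}. Call an orientation of the inner edges of a tree {\bf admissible} if each vertex has an incoming and an outgoing half-edge.

\begin{lem}\label{lem:or}
Let $T$ be a tree with vertices of valence at least two, whose legs are marked as inputs or outputs, with both kinds present. Then $T$ has an admissible orientation. If $T$ is trivalent, any two are joined by a sequence of admissible orientations, each obtained from the previous one by reversing one edge.
\end{lem}

\begin{proof}
We use induction on the number of vertices; one vertex is trivial. Take a vertex $v$ with only one inner edge $e$. Deleting $v$ gives a tree $T'$ with $e$ as a leg. If the legs at $v$ are all of one kind, then $e$ is forced to be a leg of that kind in $T'$, and both claims follow by induction.

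Otherwise $v$ imposes no condition on $e$. For existence, give $e$ the kind opposite to that of another leg of $T'$. In the trivalent case, orientations that agree on $e$ are joined by induction. If both directions of $e$ occur, the other legs of $T'$ are of both kinds. The existence claim, applied to $T'$ with $e$ erased, then gives an orientation in which $e$ can be reversed.
\end{proof}

\begin{pro}\label{pro:g0}
The symbol is an isomorphism $\calf_0(m,n)\to H_N$.
\end{pro}

\begin{proof}
The case $N=2$ is the identity operation, so let $N\geq3$. Reversing one edge is a defining relation of $\calf$. By Lemma~\ref{lem:or}, every undirected labelled tree therefore defines an element of $\calf_0(m,n)$, and these elements span.

By Lemma~\ref{lem:symb}, it remains to see that the right Novikov identities are sent to zero. Their consequences are spanned by trees with one four-valent vertex, labelled by a combination $r$ of two-vertex trees with zero symbol. Orient such a tree admissibly. The four-valent vertex has inputs and outputs, so each term of $r$ can be oriented too. This makes $r$ a defining relation of $\calf$.
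\end{proof}

\subsection{Genus one}\label{ss:g1}
For a nonempty finite set $I$, consider trees with legs $I$ and two further legs $l,r$. Read such a tree as an operator from $r$ to $l$. This identifies $H_{|I|+2}$ with the space $U(I)$ spanned by the differential operators
\[
\Big(\prod_{i\in I}a_i^{(d_i)}\Big)\partial^q,\qquad q+\sum_{i\in I}d_i=|I|.
\]
Joining two trees end to end is composition of operators. Exchanging $l$ and $r$ is the formal adjoint $f\mapsto f^*$. The space $U(\{i\})$ has the basis
\[
X_i=a_i',\qquad Y_i=a_i\partial+\tfrac12a_i',\qquad\text{with }X_i^*=X_i,\quad Y_i^*=-Y_i.
\]
Words in these letters span $U(I)$. Indeed, $U(I)$ is spanned by products of left multiplications $u'$ and right multiplications $u\partial$ by right Novikov monomials $u$. These reduce to words by $(a'b)\partial=a'\cdot b\partial$ and $(a'b)'=a'b'+[b\partial,a']$.

A word in which each of the $N$ legs occurs once closes up to a labelled cycle with one leg at each vertex. We call this a {\bf wheel}.

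\begin{lem}\label{lem:pair}
Every wheel defines an element of $\calf_1(m,n)$. For each partition of the legs into nonempty sets $I,J$, closing up the product of two words gives a well-defined bilinear map $\langle\cdot,\cdot\rangle:U(I)\times U(J)\to\calf_1(m,n)$. The images span $\calf_1(m,n)$, and
\begin{equation}\label{eq:tr}
\langle f,g\rangle=\langle g,f\rangle=\langle g^*,f^*\rangle,\qquad\langle fg,h\rangle=\langle f,gh\rangle.
\end{equation}
\end{lem}

\begin{proof}
Choose an input $i$ and an output $o$, and direct both halves of the cycle from $i$ to $o$. Cut the cycle into arcs $I\ni i$ and $J\ni o$. Both cut edges point from $I$ to $J$, so the graph is a composite of two trees. By Proposition~\ref{pro:g0}, it depends only on their symbols, and bilinearly so. Taking $J=\{o\}$ shows independence of $i$, and taking $I=\{i\}$ shows independence of $o$.

In any partition into nonempty sets, one part contains an input and the other an output. So the bilinear maps are well defined. For words, the sides of each equality in~\eqref{eq:tr} are the same wheel.

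Finally, the cycle of a genus one graph has a vertex into which both adjacent edges of the cycle point. Cutting these edges writes the graph as a composite of two trees, hence as some $\langle f,g\rangle$.
\end{proof}

\begin{lem}\label{lem:up}
We have $\dim\calf_1(m,n)\le\lfloor N/2\rfloor+1$.
\end{lem}

\begin{proof}
Let $K_q$ be spanned by the $\langle f,g\rangle$ in which the orders of $f$ and $g$ add up to at most $q$. Then $K_N=\calf_1(m,n)$. In $K_q/K_{q-1}$ only leading terms matter. We write these as commutative monomials, with $z$ for $\partial$. Commutators become
\[
\{f,g\}=\frac{\partial f}{\partial z}\,Dg-Df\,\frac{\partial g}{\partial z},
\]
where $D$ differentiates the letters. The adjoint replaces $z$ by $-z$, so $K_q=K_{q-1}$ for odd $q$ by~\eqref{eq:tr}. We show that $\dim K_q/K_{q-1}\le1$ for even $q$.

Call $bz$ and $a^{(d)}b_1\cdots b_{d-1}$, for $d\ge1$, {\bf atoms}; here the $b$'s are undifferentiated letters. By counting degrees, every monomial in $U(I)$ is a product of atoms. Two factorizations differ only in the allotment of the undifferentiated letters.

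\smallskip\noindent
{\it The case $q=0$.} A pair of monomials containing an atom with $d\geq2$ can be rewritten by~\eqref{eq:tr} as $\langle a^{(d)}b_1\cdots b_{d-1},h\rangle$. Put $p=a^{(d-1)}b_1\cdots b_{d-2}$. Then
\[
\langle b_{d-1}Dp,h\rangle=\langle[b_{d-1}\partial,p],h\rangle=\langle b_{d-1}\partial,[p,h]\rangle=0.
\]
This expresses our element through elements with fewer undifferentiated letters. Hence $K_0$ is spanned by the $\langle\prod_Ia_i',\prod_Ja_j'\rangle$, and these are all equal by~\eqref{eq:tr}.

\smallskip\noindent
{\it The case $q\geq2$.} For $N=2$ the only element is $\langle a_1z,a_2z\rangle$. Let $N\ge3$. A monomial in all $N$ letters containing $z^q$ has at least three atoms. By~\eqref{eq:tr}, all ways of dividing a given list of atoms into two groups give the same class. Exchanging two undifferentiated letters affects at most two atoms, which can be put in one group without changing their product. So the class of $\langle f,g\rangle$ depends only on the commutative product $fg$. Denote it by $\Phi(fg)$ and extend linearly.

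If $g=g_1g_2$ has at least two atoms and the orders of $f,g$ add up to $q+1$, then~\eqref{eq:tr} gives
\begin{equation}\label{eq:pois}
\Phi(\{f,g\})=\langle\{f,g_1\},g_2\rangle+\langle\{f,g_2\},g_1\rangle=\langle f,\{g_1,g_2\}+\{g_2,g_1\}\rangle=0.
\end{equation}

Let $p\in U(I)$ have order zero, and let $v$ be a monomial of order $q$ in the remaining letters $J$ with $vz\in U(J)$. Since $\{p,vz\}=-(q+1)vDp$, we get $\Phi(vDp)=0$. A monomial containing $a^{(d)}$ with $d\ge2$ can be written as $v\,a^{(d)}b_1\cdots b_{d-2}$. Integration by parts gives
\[
a^{(d)}b_1\cdots b_{d-2}=(-1)^da''D^{d-2}(b_1\cdots b_{d-2})+Dp
\]
for some $p$ as above. After multiplying by $v$, every term on the right has the form $vDp$ or $\tilde vD(a')$. So $\Phi$ kills all monomials containing a second or higher derivative.

What remains are the monomials $M_I=z^q\prod_{i\in I}a_i\prod_{i\notin I}a_i'$ with $|I|=q$. If $q=N$ there is only one. Otherwise take a set $T$ of $q+1$ legs and $i\in T$. Apply~\eqref{eq:pois} to $f=a_iz$ and $g=z^q\prod_{j\in T\setminus i}a_j\prod_{j\notin T}a_j'$. As $\{f,g\}=a_iDg-qa_i'g$, we obtain
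\[
(q+1)\Phi(M_{T\setminus i})=\sum_{j\in T}\Phi(M_{T\setminus j}).
\]
The right side does not depend on $i$. So $\Phi(M_I)$ is unchanged when one element of $I$ is replaced, and all the $\Phi(M_I)$ are equal.
\end{proof}

The following algebras show that the bound is attained.

\begin{ex}\label{ex:lam}
For $\lambda\in\bfk$, the rules
\[
e\diamond e=e,\qquad e\diamond u=u,\qquad u\diamond e=(\lambda-\tfrac12)u,\qquad u\diamond u=0
\]
define a right Novikov algebra. Let $B_\lambda=T^*(\bfk e\oplus\bfk u)$. Evaluated at $e$, the operator $X$ is $c\mapsto e\diamond c$ and the operator $Y$ is $c\mapsto c\diamond e+\frac12e\diamond c$. The first is self-adjoint and the second is skew-adjoint. Hence on $B_\lambda$ the operator $X$ is the identity and $Y$ has eigenvalues $\pm\frac32,\pm\lambda$.

The form of a wheel is the trace of its word. So a wheel with $j$ letters $Y$ takes at $(e,\dots,e)$ the value $2\big((\frac32)^j+\lambda^j\big)$ if $j$ is even, and $0$ if $j$ is odd.
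\end{ex}

\begin{pro}\label{pro:g1}
Evaluation at $(e,\dots,e)$ on the algebras $B_\lambda$ embeds $\calf_1(m,n)$ into $\bfk[\lambda]$. Moreover:
\begin{enumerate}
\item A wheel in the letters $X,Y$ depends only on the number $j$ of letters $Y$. Denote it by $w_{N,j}$. It is zero for odd $j$, and the $w_{N,j}$ with even $j\le N$ form a basis.
\item Every element of $\calf_1(m,n)$ is symmetric in its inputs and in its outputs.
\item Attaching a vertex to $w_{N,j}$ along one edge gives a multiple of $w_{N+1,j}$. Attaching $\mu$ to an input or $\Delta$ to an output gives $w_{N+1,j}$ itself.
\end{enumerate}
\end{pro}

\begin{proof}
By Example~\ref{ex:lam}, evaluation has rank $\lfloor N/2\rfloor+1$. It is therefore injective by Lemma~\ref{lem:up}. The other statements follow by evaluating, using $e\diamond e=e$ for (c).
\end{proof}

\subsection{Higher genus}\label{ss:g2}

\begin{lem}\label{lem:g2}
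Applying a product to two outputs of an element of $\calf_1$ gives zero. So does feeding two of its inputs from a coproduct.
\end{lem}

\begin{proof}
Reversing all arrows preserves the relations of $\calf$, so it suffices to treat products. In this proof, $\circ$ denotes composition along one edge and $*$ composition along two. Put $\nu=-(\mu+\mu\tau)$ and $\nu'=-(\Delta+\tau\Delta)$. These are vertices labelled $X$, so $w_{2,0}=\nu*\nu'$.

Let $w\in\calf_1$. Proposition~\ref{pro:g1} gives $(\mu-\mu\tau)*w=0$ and $(\Delta-\tau\Delta)\circ w=0$. As $w_{2,2}$ is a multiple of $(\mu-\mu\tau)*(\Delta-\tau\Delta)$, also $w_{2,2}\circ w=0$. We must show that $\nu*w=0$.

By Proposition~\ref{pro:g1}(a) we may take $w=\langle f,Z_1Z_2\rangle$, where $f$ is a word and $Z_1,Z_2\in\{X,Y\}$ carry the two chosen outputs. Direct the wheel from an input of $f$ to one of these outputs. In $\nu*w$, the vertices $Z_1,Z_2,\nu$ form a triangle in $\calf_1(2,1)$ whose two inputs are fed by $f$. By Proposition~\ref{pro:g1}, this triangle is
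\[
c\,w_{3,0}+c'w_{3,2}=-\tfrac12(c\,w_{2,0}+c'w_{2,2})\circ\nu
\]
for scalars $c,c'$ depending on $Z_1,Z_2$. Feeding $\nu$ from the two ends of $f$ gives $\langle f,X\rangle$. Hence
\begin{equation}\label{eq:tri}
\nu*\langle f,Z_1Z_2\rangle=-\tfrac c2\,w_{2,0}\circ\langle f,X\rangle.
\end{equation}
If $Z_1=Z_2=X$, these two vertices are labelled by the variables of their edges towards $\nu$. The triangle is then the wheel of $(-Y-\frac12X)(Y-\frac12X)X$, so $c=\frac14$.

By~\eqref{eq:tri}, it suffices to prove that $u_{N,j}=w_{2,0}\circ w_{N,j}$ is zero for all $N\ge2$ and even $j\le N$. We have $\nu'\circ w_{N,j}=-2w_{N+1,j}$. So for any expression $w_{N+1,j}=\langle f,Z_1Z_2\rangle$ as above,
\[
u_{N,j}=-2\,\nu*w_{N+1,j}=c\,w_{2,0}\circ\langle f,X\rangle.
\]
For $j=0$ this reads $u_{N,0}=\frac14u_{N,0}$. For $j\ge2$ choose $Z_1Z_2=YX$. Then $\langle f,X\rangle$ has $j-1$ letters $Y$ and is zero.
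\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Propositions~\ref{pro:g0} and~\ref{pro:g1} give the dimensions for $g\le1$.

Let $G$ be a graph of genus at least two. Call a connected induced subgraph convex if no directed path leaves it and returns. The relations of $\calf$ can be applied inside any convex subgraph. A convex subgraph $G'\ne G$ can be enlarged by one vertex so as to remain convex. If $G'$ has outgoing neighbours, add one that cannot be reached from another by a directed path. Otherwise make the dual choice among the incoming neighbours. By convexity, all edges between $G'$ and the new vertex point the same way, so there are at most two of them.

Starting from one vertex, the genus therefore grows by at most one at each step. At the step where it becomes two, the subgraph is zero by Lemma~\ref{lem:g2}. Hence $G=0$ in $\calf$.

Finally, let $p+w$, with $p\in\calf_0(m,n)$ and $w\in\calf_1(m,n)$, act as zero on every finite-dimensional quadratic right Novikov algebra. Grade $T^*C_N$ by placing the dual of the degree $i$ part of $C_N$ in degree $N-i$. All multiplications raise the degree, so all wheels vanish on $T^*C_N$. Hence $p$ vanishes there, and $p=0$ by Proposition~\ref{pro:g0} and Section~\ref{ss:symb}. Then $w$ vanishes on every $B_\lambda$, so $w=0$ by Proposition~\ref{pro:g1}.
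\end{proof}

\subsection{Koszul duality}\label{ss:kos}
For properads, the composites of two generators comprise $W$ and also the genus one space spanned by $\mu\Delta$ and $\mu\tau\Delta$. The Koszul dual is formed by taking the annihilator of the relations in this larger space~\cite{Va}. Call a Novikov bialgebra {\bf involutive} if its product and coproduct satisfy $\mu\Delta=\mu\tau\Delta=0$.

\begin{cor}\label{cor:kos}
\begin{enumerate}
\item The dioperad of tree operations on quadratic right Novikov algebras is the Koszul dual of the dioperad of Novikov bialgebras.
\item The properad of operations on finite-dimensional quadratic right Novikov algebras is the Koszul dual of the properad of involutive Novikov bialgebras.
\item The Koszul dual of the properad of all Novikov bialgebras is the proper quotient of $\calf$ by the span of all $w_{N,0}$ and $w_{N,2}$. In genus one it has dimension $\lfloor N/2\rfloor-1$.
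\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:prop}, the operations in (a) and (b), taken modulo the identities valid in all the algebras concerned, are $\calf_0$ and $\calf$. Their relations are $Q$, and by Corollary~\ref{cor:dual} the annihilator of $Q$ in $W$ defines Novikov bialgebras. This proves (a). Since $\calf$ has no defining relation of genus one, its dual has all of them, which proves (b).

Likewise the dual in (c) is the quotient of $\calf$ by the ideal generated by $w_{2,0}$ and $w_{2,2}$. By Proposition~\ref{pro:g1}(c) and the vanishing in higher genus, this ideal is the stated span.
\end{proof}

For instance, the algebra of Example~\ref{ex:three} has $\Delta(e_0)=e_2\ot e_0-\frac12e_1\ot e_1-2e_0\ot e_2$. Thus $\mu\Delta(e_0)=-\frac{15}{4}e_2$, and it is not an algebra over the properad in (c).

We end with a restriction on the Lie bialgebras that the construction can produce.

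\begin{cor}
Let $A$ be a Novikov bialgebra and $B$ a finite-dimensional quadratic right Novikov algebra. Every connected composite of brackets and cobrackets of genus at least two vanishes on $A\ot B$. In particular, the operator $[\cdot,\cdot]\,\delta$ has square zero.
\end{cor}

\begin{proof}
By~\eqref{eq:can}, such a composite is a sum of tensor products of an operation on $A$ and an operation of the same genus on $B$. The latter is zero by Theorem~\ref{thm:prop}.
\end{proof}

\end{document}
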